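\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{{\mathbf d}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\bz}{{\mathbf z}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}

\title{Finiteness of Coincidences in Parametric Families\\ of Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

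\begin{document}
\maketitle

\begin{abstract}
Consider the number fields generated by the integer fibers of a rational
function $t$ on a curve over $\Q$. Bilu and Luca conjectured that a positive
proportion of them are distinct. Suppose that the geometric monodromy group of
$t$ has order greater than $9e^2/2$, where $e$ is the least common multiple of
the orders of the poles. We prove that, apart from finitely many algebraic
identities, \emph{only finitely many pairs} of fibers with full Galois group
generate the same field. For general polynomials of degree at least $7$ we
determine the identities, and deduce linear disjointness of the fields. We also
prove the Frey--Mazur conjecture for integral $j$-invariants, up to finitely
many pairs of invariants for each large prime. The main tool is a two-variable
version of Runge's theorem.
\end{abstract}

\section{Introduction}

\textit{Curves are smooth, projective and geometrically irreducible, except that
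a ``plane curve'' is just the zero set of a non-constant polynomial in
$\Q[x,y]$.}

\bigskip

Consider a curve $X$ over $\Q$ together with a function $t\in\Q(X)$ of degree
$\nu\ge2$. For each integer $n$ choose a point $P_n\in t^{-1}(n)$, and let $K_n$
be the number field generated by the whole fiber. Write $G$ for the Galois group
of the normal closure of $\Q(X)/\Q(t)$, and $\bar G\subset G$ for that of
$\bar\Q(X)/\bar\Q(t)$. We call $n$ \emph{generic} if it is not a critical value
of $t$ and $[K_n:\Q]=|G|$. In this case $\Q(P_n)$ has degree $\nu$, and $K_n$ is
its normal closure. Most integers are generic, see \cite[Chapter~9]{Se}.

\begin{theorem}[Hilbert, quantitative form]\label{thilb}
Only $O(N^{1/2})$ integers in $[1,N]$ are not generic.
\end{theorem}

This describes each fiber separately, and says nothing about how two fibers are
related. Dvornicich and Zannier \cite{DZ94} proved that
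$\log[\Q(P_1,\ldots,P_N):\Q]\gg N/\log N$. Hence $\gg N/\log N$ of the fields
$\Q(P_1),\ldots,\Q(P_N)$ are distinct. Bilu and Luca \cite{BL} raised the last
bound to $N/(\log N)^{1-\eta}$ with some $\eta>0$, and discussed two
conjectures.

\begin{conjecture}[Weak Diversity; Bilu, Luca]\label{cweak}
The list $\Q(P_1),\ldots,\Q(P_N)$ contains $\gg N$ distinct fields.
\end{conjecture}

\begin{conjecture}[Strong Diversity; Schinzel]\label{cstrong}
We have $\log[\Q(P_1,\ldots,P_N):\Q]\gg N$ for large $N$, unless $\bar G$ is
abelian and all finite critical values of $t$ are rational.
\end{conjecture}

Several cases of Conjecture~\ref{cstrong} are settled in \cite{DZ94,DZ95}. A
theorem of Corvaja and Zannier \cite{CZ03} implies that each field occurs a
bounded number of times if $t$ has at least three poles. Hasson and Obus
\cite{HO} observed that three poles on the normal closure suffice for
Conjecture~\ref{cweak}. They reduced that conjecture to cyclic covers, and
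deduced it from the $abc$ conjecture.

These results still allow every field in the family to be repeated. The
underlying question, often called the \emph{field isomorphism problem}, is to
say when two fibers give the same field. As far as we know, finiteness of such
repetitions has been established only in special families. The best known are
the simplest cubic fields (Okazaki and Hoshi, see \cite{Ho}) and, very recently,
the simplest quartic fields (Zhang \cite{Zh}). Here we prove a general
finiteness theorem.

A \emph{coincidence} is a pair $(n,m)$ of generic integers with $K_n=K_m$. Thus
generic integers with $\Q(P_n)\cong\Q(P_m)$ form a coincidence. Some
coincidences have a geometric cause. An \emph{identity} is a pair of
non-constant functions $p,q\in\Q(u)$ such that
\begin{itemize}
\item $p$ and $q$ have the same poles, namely one rational point or two
conjugate quadratic points;
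\item the fibers $t^{-1}(p)$ and $t^{-1}(q)$ generate the same extension of
$\Q(u)$, of degree $|G|$.
\end{itemize}
The pair $(u,u)$ is always an identity. So is $(u,-u)$ when the cover is pulled
back by $t\mapsto t^2$. Let $e$ be the least common multiple of the orders of
the poles of $t$. Our main result is the following.

\begin{theorem}\label{tmain}
Assume that
\begin{equation}\label{ehyp}
|\bar G|>\tfrac92e^2 .
\end{equation}
Then there are finitely many identities $(p_i,q_i)$ such that all but finitely
many coincidences have the form $\bigl(p_i(u),q_i(u)\bigr)$ with $u\in\Q$.
\end{theorem}

Nothing is assumed about the genus of $X$, the finite critical values, or the
relative size of $n$ and $m$. Condition \eqref{ehyp} holds whenever $\nu\ge5$
and the poles of $t$ are simple. It also holds, whatever the poles, if $\nu\ge6$
and $G$ is $A_\nu$ or $S_\nu$. Indeed, $e$ is the order of a permutation of
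$\nu$ letters, so $e\le6$ for $\nu=6$, and $e\le3^{\nu/3}$ in general.

Some hypothesis is necessary. For the curve $U^2=t^2-1$, the Chebyshev
polynomials give a Zariski dense set of coincidences $(T_a(u),T_b(u))$. We
obtain nothing for quadratic covers, so we do not prove the two conjectures in
full generality. Under our hypotheses, however, we get the exact constants in
them.

\begin{corollary}\label{ccount}
Under \eqref{ehyp}, the fields $\Q(P_1),\ldots,\Q(P_N)$ fall into $N+O(N^{1/2})$
isomorphism classes. If $\nu\ge6$ and $G$ is $A_\nu$ or $S_\nu$, then
$[\Q(P_1,\ldots,P_N):\Q]=\nu^{N+O(N^{1/2})}$.
\end{corollary}

For covers given by a general equation we can find all identities. Let
\[
F(T,U)=U^\nu+a_1(T)U^{\nu-1}+\cdots+a_\nu(T)\in\Q[T,U],\qquad
\rho=\max_i\frac{\deg a_i}{i}>0 .
\]
The discriminant $\Delta(T)$ of $F$ with respect to $U$ has degree at most
$\rho\nu(\nu-1)$. We call $F$ \emph{non-degenerate} if $\Delta$ is separable and
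has exactly this degree. For each integer $\rho\ge1$, this is a non-empty
Zariski open condition on the polynomials with $\deg a_i\le\rho i$. We call $n$
and $m$ \emph{similar} if $F(m,aU+b)=a^\nu F(n,U)$ for some $a\in\Q^\times$ and
$b\in\Q$. Similar integers give the same fields for a trivial reason. With
finitely many exceptions, there are no other relations.

\begin{theorem}\label{tpoly}
Let $F$ be non-degenerate, with $\nu\ge7$, and let $\theta_n$ be a root of
$F(n,U)$. There is a finite set of integers with the following property. If
$n_1,\ldots,n_s$ lie outside it, no two of them are similar, and no $F(n_i,U)$
has a rational root, then
\[
[\Q(\theta_{n_1},\ldots,\theta_{n_s}):\Q]=\nu^s .
\]
Moreover, the fields $\Q(\theta_{n_i})$ are pairwise non-isomorphic.
\end{theorem}

\begin{corollary}\label{cmorse}
Let $f\in\Q[U]$ have degree $\nu\ge7$ and $\nu-1$ distinct finite critical
values, and let $f(\theta_n)=n$. There exists $n_0$ such that the fields
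$\Q(\theta_n)$ with $n\ge n_0$ and $n\notin f(\Q)$ have degree $\nu$, are
pairwise non-isomorphic, and are linearly disjoint.
\end{corollary}

For instance, this applies to the trinomials $U^\nu-U-n$.

The Frey--Mazur conjecture predicts that, for large primes $\ell$, an elliptic
curve over $\Q$ is determined up to isogeny by its $\ell$-torsion. Its geometric
analogue was proved by Bakker and Tsimerman \cite{BT}. Theorem~\ref{tmain} turns
their result into an arithmetic one.

\begin{theorem}\label{tell}
For every sufficiently large prime $\ell$, only finitely many pairs of distinct
integers occur as the $j$-invariants of elliptic curves $\EE,\EE'$ over $\Q$
whose Galois modules $\EE[\ell]$ and $\EE'[\ell]$ are isomorphic.
\end{theorem}

Behind these results is Theorem~\ref{trunge}, on integral points of covers of
the affine plane. Part of that theorem is effective. The finite exceptional sets
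above are not.

\subsubsection*{Plan of the article}
Section~\ref{snota} contains notation and the results we quote. In
Section~\ref{srunge} we recall Runge's argument, state Theorem~\ref{trunge}, and
describe the sources of our method. Theorem~\ref{trunge} is proved in
Sections~\ref{saux} and~\ref{spairs}. The results stated above are deduced in
Sections~\ref{smain}, \ref{spoly} and~\ref{sell}.

\section{Notation and Conventions}\label{snota}

We view $\bar\Q$ as a subfield of $\C$. The letters $n,m$ denote integers. We
write $\partial^{[i]}=\partial^i/i!$, and similarly for multi-indices. The sum
of the entries of a multi-index $\bi$ is $|\bi|$. For a non-zero polynomial $P$
with integer coefficients, $h(P)$ is the logarithm of the largest absolute value
of a coefficient.

\subsection{Four Classical Results}

\noindent\textbf{Siegel's Theorem} \cite[Chapter~8]{La}. \textit{Let $L$ be a
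function field in one variable over $\Q$. Suppose that a non-constant $f\in L$
takes values in $\Z$ at infinitely many rational places. Then $L=\Q(u)$, and the
poles of $f$ are one rational point or two conjugate quadratic points.}

\medskip
\noindent\textbf{Siegel's Lemma} \cite[Lemma~2.9.1]{BG}. \textit{Let
$0<\vartheta<1$. A system of at most $(1-\vartheta)J$ homogeneous linear
equations in $J$ unknowns, with integer coefficients bounded by $B\ge1$, has a
non-zero integer solution bounded by $(JB)^{1/\vartheta}$.}

\medskip
\noindent\textbf{The Subspace Theorem} \cite[Chapter~VI]{Sc}. \textit{Let
$L_1,\ldots,L_J$ be independent linear forms in $J$ variables with complex
algebraic coefficients, and let $\delta>0$. The non-zero $\bx\in\Z^J$ with
$|L_1(\bx)\cdots L_J(\bx)|<|\bx|^{-\delta}$ lie in finitely many proper
subspaces of $\Q^J$.}

\medskip
\noindent\textbf{Roth's Lemma} \cite[Lemma~6.3.7]{BG}. \textit{Let
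$P\in\Z[z_1,\ldots,z_s]$ be non-zero, with partial degrees bounded by positive
integers $D_1,\ldots,D_s$. Let $0<\omega\le1/2$, and let $\xi_1,\ldots,\xi_s$ be
non-zero integers. Assume that
\[
D_{h+1}\le\omega D_h\quad(h<s),\qquad
D_h\log|\xi_h|\ge\omega^{-1}\bigl(h(P)+4sD_1\bigr)\quad(h\le s).
\]
Then $\partial^{[\bi]}P(\xi_1,\ldots,\xi_s)\ne0$ for some $\bi$ with
$\sum_h i_h/D_h\le2s\,\omega^{2^{1-s}}$.}

\subsection{Two Copies of a Cover}

Until the end of Section~\ref{spairs}, $\Omega_0$ is an arbitrary finite Galois
extension of $\Q(t)$. We denote by $G$ its group, by $k$ its field of constants,
and by $e$ its ramification index at infinity. We set
$\bar G=\Gal(\Omega_0/k(t))$. The integral closure $\OO_0$ of $\Z[t]$ in
$\Omega_0$ is a finite $\Z[t]$-module. The following lemma is standard.

\begin{lemma}\label{lder}
There is a non-zero $g\in\Z[t]$ with $g^i\partial^{[i]}\OO_0\subset\OO_0$ for
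all $i\ge0$.
\end{lemma}

\begin{proof}
Let $\alpha\in\OO_0$ have minimal polynomial $A(t,U)$, and put
$\delta=(\partial A/\partial U)(t,\alpha)$. The polynomial
$\delta^{-2}A(t+\delta^2Y,\alpha+\delta Z)$ lies in $\OO_0[Y,Z]$ and is
congruent to $Z$ modulo $(Y,Z^2)$. So it has a root $Z\in Y\OO_0[[Y]]$, which
means that $\delta^{2i}\partial^{[i]}\alpha\in\OO_0$. Let $g$ be the product of
the norms of the $\delta^2$, as $\alpha$ runs through a finite set of generators
of $\OO_0$. The ring homomorphism $w\mapsto\sum_i g^i(\partial^{[i]}w)Y^i$ maps
$t$ and these generators, hence all of $\OO_0$, into $\OO_0[[Y]]$.
\end{proof}

By Puiseux's theorem we may fix an embedding $\Omega_0\subset E((t^{-1/e}))$,
where $E$ is a Galois number field containing the $e$th roots of unity. Fix
$R\ge1$ exceeding the absolute values of all finite branch points and all zeros
of $g$. The series in $\OO_0$ converge for $|t|>R$.

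For each $n$ with $|n|>R$ fix a value of $n^{1/e}$. Then $w\mapsto w(n)$ maps
$\OO_0$ to algebraic integers, which generate the residue field $K_n$ of
$\Omega_0$ above $n$. Since $n$ is unramified, there is a unique homomorphism
$\varphi_n:\Gal(\bar\Q/\Q)\to G$ with
\[
\sigma\bigl(w(n)\bigr)=\bigl(\varphi_n(\sigma)w\bigr)(n)\qquad(w\in\OO_0).
\]
Its kernel has fixed field $K_n$, and $\varphi_n(\sigma)$ acts on $k$ as
$\sigma$.

Substituting independent variables $x$ and $y$ for $t$, we get two copies of
$\Omega_0$. Let $\Omega$ be their compositum in the fraction field of
$E[[x^{-1/e},y^{-1/e}]]$, and let $\OO$ be the ring generated by the two copies
of $\OO_0$. As $\Omega_0/k$ is regular, $\Omega$ has constant field $k$, and
\[
\Gamma:=\Gal(\Omega/\Q(x,y))=\{(\gamma,\gamma')\in G\times G:
\gamma|_k=\gamma'|_k\},\qquad|\Gamma|=|G|\,|\bar G| .
\]
Let $\Gamma_{n,m}\subset\Gamma$ be the image of $(\varphi_n,\varphi_m)$. It is
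isomorphic to $\Gal(K_nK_m/\Q)$. For a subgroup $H\subset\Gamma$ put
\[
\Sigma(H)=\{(n,m):|n|,|m|>R,\ \Gamma_{n,m}\subset H\}.
\]
At a point of $\Sigma(H)$, every element of the fixed ring $\OO^H$ takes a value
which is both rational and an algebraic integer. Differentiation commutes with
$\Gamma$, so Lemma~\ref{lder} gives
\begin{equation}\label{eint}
g(n)^ig(m)^j\bigl(\partial_x^{[i]}\partial_y^{[j]}w\bigr)(n,m)\in\Z
\qquad\bigl(w\in\OO^H,\ (n,m)\in\Sigma(H)\bigr).
\end{equation}

The group $\tilde D=\Gal\bigl(E(x^{1/e},y^{1/e})/\Q(x,y)\bigr)$ acts on our
series term by term, and preserves $\Omega$. Let $\tilde I\subset\tilde D$ be
the subgroup fixing $E$; it has order $e^2$. The images $D$ and $I$ of these
groups in $\Gamma$ are the decomposition and inertia groups at
$(\infty,\infty)$. We attach to $H$ the numbers
\[
r=[\Gamma:H],\qquad\mu=[I:I\cap H]\le e^2,\qquad\mu^*=[D:D\cap H].
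\]
The field $\Omega^H$ defines a cover of the plane of degree $r$. The numbers
$\mu$ and $\mu^*$ are its geometric and arithmetic local degrees at one point
above $(\infty,\infty)$.

\section{The Argument of Runge}\label{srunge}

Suppose that the poles of $t$ on a curve form at least two Galois orbits. For
each orbit, Runge constructs a non-zero function which is integral over $\Z[t]$
and vanishes on that orbit. At an integral point close to the orbit, its value
is a small integer, hence zero. So there are finitely many integral points. We
shall prove the following analogue for surfaces.

\begin{theorem}\label{trunge}
Assume one of the conditions
\[
\mathrm{(R)}\quad r>2\mu^*,\qquad\qquad\mathrm{(S)}\quad r>\tfrac92\mu .
\]
Then $\Sigma(H)$ is contained in finitely many plane curves. Under {\rm(R)} such
curves can be found effectively.
\end{theorem}

Take $\Omega_0=\Q(t,\sqrt{2t^2+1})$ and $H=1$. Then $r=4$, $\mu=1$ and
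$\mu^*=2$, while $\Sigma(H)$ is a product of two infinite sets. Hence the
constant in (R) is best possible, and so is the condition $r\ge5$ to which (S)
reduces when $\mu=1$.

The idea is as follows. Choose $d_1,d_2$ and $Q$ with
$|n|^{d_1}\approx|m|^{d_2}\approx Q$. There are about $rd_1d_2$ independent
functions of bidegree at most $(d_1,d_2)$ in $\OO^H$. Their values at $(n,m)$
are integers of size at most about $Q^2$. Lowering this to $Q^{2-\lambda}$, by
cancelling terms at $(\infty,\infty)$, costs about $\mu^*\lambda^2d_1d_2/2$
rational linear conditions. Under (R) we can afford some $\lambda>2$, and the
value must then vanish.

Two difficulties remain. First, under (S) the conditions can only be imposed
over $E$. We then use a whole basis of functions, with average order
$\frac23\sqrt{2r/\mu}>2$, and apply the Subspace Theorem. Second, the function
depends on the ratio $\log|m|/\log|n|$, so the argument produces infinitely many
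curves. We show that this ratio is in fact bounded once $|n|$ and $|m|$ are
large: otherwise Roth's Lemma prevents a low derivative of the auxiliary
function from vanishing.

The individual tools are not new. The use of the Subspace Theorem follows
Corvaja and Zannier \cite{CZ02}, and the average order at a point appears in
work of McKinnon and Roth \cite{MR}. The bound for the ratio is a form of the
Thue--Siegel principle \cite{Bo}. Under (S) we combine it with the law of large
numbers for filtrations, as in Faltings and W\"ustholz \cite{FW}. Levin
\cite{Le} and Le Fourn \cite{LF} extended Runge's method to higher dimension, in
situations where the points stay away from the common intersection of the
boundary components. Garcia-Fritz and Pasten \cite{GP} proposed to treat that
intersection by Diophantine approximation. Our points do approach it. Moreover,
our boundary components lie in fibers of $x$ or $y$, so none of them controls
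the height. This is the reason for the second difficulty.

\section{Auxiliary Functions}\label{saux}

In this section and the next, $H$ satisfies (R) or (S), and
$\Sigma(H)\ne\emptyset$. Then $H$ maps onto $\Gal(k/\Q)$, so $\Omega^H$ and its
conjugates are regular extensions of $\Q$. Fix a basis
$w_1,\ldots,w_r\in\OO^H$ of $\Omega^H$ over $\Q(x,y)$. By regularity, for each
fixed $\gamma\in\Gamma$,
\begin{equation}\label{eindep}
\text{the series }x^ay^b\gamma w_l\quad(a,b\ge0,\ 1\le l\le r)
\text{ are linearly independent over }\bar\Q .
\end{equation}

Let $V$ be the $E$-vector space with basis $x^{-a/e}y^{-b/e}$, where
$0\le a,b<e$. There are integers $c\ge1$ and $C>R$ such that every $\gamma w_l$
has an expansion
\[
x^cy^c\sum_{i,j\ge0}v_{ij}\,x^{-i}y^{-j}\qquad(v_{ij}\in V)
\]
with the following property. If $\alpha$ is a coordinate of $v_{ij}$, then
$C^{i+j+1}\alpha$ is an algebraic integer, and all conjugates of $\alpha$ are
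bounded by $C^{i+j+1}$. For elements of $\OO_0$ this follows from Eisenstein's
theorem and convergence, and it passes to sums of products.

Let $M\ge1$, and write $\bz=(z_1,\ldots,z_{2M})=(x_1,y_1,\ldots,x_M,y_M)$. For a
vector $\bd=(d_1,\ldots,d_{2M})$ of positive integers, let $W(\bd)$ be the
$\Q$-vector space with basis
\begin{equation}\label{ebasis}
\prod_{s=1}^Mx_s^{a_s}y_s^{b_s}\,w_{l_s}(x_s,y_s)\qquad
(0\le a_s<d_{2s-1},\quad0\le b_s<d_{2s},\quad1\le l_s\le r).
\end{equation}
Its dimension is $J=r^Md_1\cdots d_{2M}$. For $\Phi\in W(\bd)\otimes E$, let
$\|\Phi\|$ be the sum of the absolute values of its coordinates. Call $\Phi$
\emph{integral} if these coordinates lie in $\Z$. We can expand
\begin{equation}\label{eexp}
\Phi=\prod_hz_h^{d_h+c}\sum_{\bi\ge0}v_\bi\,\bz^{-\bi},\qquad
v_\bi\in V\otimes_E\cdots\otimes_EV,
\end{equation}
where the coordinates of $v_\bi$ are bounded by $\|\Phi\|C^{|\bi|+M}$. We define
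\[
\ord\Phi=\min\Bigl\{\sum_h\frac{i_h}{d_h}:v_\bi\ne0\Bigr\}.
\]
In this section, implied constants depend only on $M$ and the data fixed above.
In particular, they do not depend on $\bd$.

\subsection{Sizes and Norms}

\begin{lemma}\label{lsize}
Let $Q\ge1$ and $0<\eps<1$, and let $\bz\in\C^{2M}$ satisfy
\begin{equation}\label{esize}
\bigl(|z_h|/2C\bigr)^{d_h}\ge Q^{1-\eps},\qquad|z_h|^{d_h+c}\le Q^{1+\eps}
\qquad(1\le h\le2M).
\end{equation}
If $\ord\Phi\ge\lambda$, then, for any choice of the roots $z_h^{1/e}$,
\[
|\Phi(\bz)|\ll\|\Phi\|\,Q^{2M(1+\eps)-(1-\eps)\lambda}.
\]
\end{lemma}

\begin{proof}
The product in \eqref{eexp} is bounded by $Q^{2M(1+\eps)}$. When $v_\bi\ne0$, the
corresponding term of the sum is
\[
\ll\|\Phi\|\,2^{-|\bi|}\prod_h(2C/|z_h|)^{i_h}
\le\|\Phi\|\,2^{-|\bi|}Q^{-(1-\eps)\lambda}.
\]
Now sum over $\bi$.
\end{proof}

For $\gamma=(\gamma_1,\ldots,\gamma_M)\in(\Gamma/H)^M$ and $\Phi\in W(\bd)$,
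define $\gamma\Phi$ by replacing $w_{l_s}$ with $\gamma_sw_{l_s}$ in
\eqref{ebasis}.

\begin{lemma}\label{lnorm}
Let $\Phi\ne0$ be integral. Then $P_\Phi=\prod_\gamma\gamma\Phi$ is a non-zero
polynomial in $\Z[\bz]$, with
\[
\deg_{z_h}P_\Phi\le r^M(d_h+c),\qquad h(P_\Phi)\ll\log\|\Phi\|+|\bd| .
\]
\end{lemma}

\begin{proof}
Each factor is a non-zero series by \eqref{eindep}, so $P_\Phi\ne0$. The product
comes from a $\Gamma^M$-invariant element of $\OO^{\otimes M}$, so it lies in
$\Q[\bz]$. It is integral over $\Z[\bz]$, so it lies in $\Z[\bz]$. Each factor
has an expansion \eqref{eexp}, with the same bound for the coefficients. This
gives the degrees. It also shows that
$|\gamma\Phi|\ll\|\Phi\|(2C)^{|\bd|}$ on the torus $|z_h|=2C$, and Cauchy's
inequality then bounds the coefficients of $P_\Phi$.
\end{proof}

\subsection{Functions of Large Order}

Put $\Lambda=\sqrt{2r/\mu}$.

\begin{lemma}\label{lfilt}
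There are $\eta>0$ and $\vartheta\in(0,1/2]$ such that the following holds for
$M=1$ and all sufficiently large $d_1,d_2$.
\begin{enumerate}
\item[\rm(a)] Under {\rm(R)}, the condition $\ord\Phi\ge2+\eta$ defines a
subspace of $W(\bd)$ of codimension at most $(1-\vartheta)J$.
\item[\rm(b)] Under {\rm(S)}, there are a basis $\Phi_1,\ldots,\Phi_J$ of
$W(\bd)\otimes E$ and numbers $\lambda_j\in[-\Lambda,\Lambda]$ such that
$\ord\Phi_j\ge\lambda_j$ and $J^{-1}\sum_j\lambda_j\ge2+2\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde H$ be the preimage of $H$ in $\tilde D$. The space $V$ is stable
under $\tilde D$, and
\[
E(x^{1/e},y^{1/e})=V\otimes_\Q\Q(x,y)=V\otimes_EE(x,y).
\]
By Galois theory, $\dim_\Q V^{\tilde H}=\mu^*$ and
$\dim_EV^{\tilde H\cap\tilde I}=\mu$. The coefficients $v_{ij}$ of an element of
$W(\bd)$ lie in the first of these spaces. Those of an element of
$W(\bd)\otimes E$ lie in the second.

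Put $\tau=1/d_1+1/d_2$. Comparing areas, we see that at most
$(\lambda+\tau)^2d_1d_2/2$ pairs $i,j\ge0$ satisfy $i/d_1+j/d_2<\lambda$. Since
$J=rd_1d_2$, the condition $\ord\Phi\ge\lambda$ has codimension at most
\[
\frac{\mu^*}{2r}(\lambda+\tau)^2J\quad\text{in }W(\bd),\qquad
\frac{(\lambda+\tau)^2}{\Lambda^2}J\quad\text{in }W(\bd)\otimes E .
\]
The first bound gives (a).

For (b), put $\lambda_j=\Lambda\sqrt{(j-1)/J}-\tau$. The condition
$\ord\Phi\ge\lambda_j$ has codimension at most $j-1$. So we can choose
independent $\Phi_J,\Phi_{J-1},\ldots,\Phi_1$ in turn, with
$\ord\Phi_j\ge\lambda_j$. The mean of the $\lambda_j$ is at least
$\frac23\Lambda-\Lambda/J-\tau$, and (S) says that $\Lambda>3$.
\end{proof}

\begin{lemma}\label{laux}
There is an $M\ge1$, equal to $1$ under {\rm(R)}, with the following property.
If all $d_h$ are sufficiently large, then $W(\bd)$ contains a non-zero integral
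$\Phi$ with
\[
\ord\Phi\ge(2+\eta)M,\qquad\log\|\Phi\|\ll|\bd| .
\]
\end{lemma}

\begin{proof}
We must solve the equations $v_\bi=0$ for all $\bi$ with
$\sum_hi_h/d_h<(2+\eta)M$. For these, $|\bi|\ll|\bd|$. Multiply each equation by
$C^{|\bi|+M}$, take coordinates, and expand them in an integral basis of $E$. We
obtain a linear system in $J$ unknowns, with integer coefficients bounded by
$\exp O(|\bd|)$. We claim that its rank is at most $(1-\vartheta)J$. Granting
this, we apply Siegel's Lemma to a maximal independent subsystem, noting that
$\log J\ll|\bd|$.

Under (R) the claim is Lemma~\ref{lfilt}(a). Under (S), take the basis of
Lemma~\ref{lfilt}(b) for each of the $M$ pairs of variables. Products of their
elements form a basis of $W(\bd)\otimes E$. The order of a uniformly random
element of this basis is at least a sum of $M$ independent random variables,
each with mean at least $2+2\eta$ and variance at most $\Lambda^2$. By
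Chebyshev's inequality, the proportion of basis elements of order less than
$(2+\eta)M$ is at most $\Lambda^2/(\eta^2M)$.

Choose $M\ge2[E:\Q]\Lambda^2/\eta^2$. The condition on $\Phi$ is then equivalent
to at most $J/(2[E:\Q])$ linear equations over $E$. On $W(\bd)$ these amount to
at most $J/2$ equations over $\Q$, which proves the claim.
\end{proof}

\section{Balanced and Lopsided Pairs}\label{spairs}

\begin{proposition}[Balanced pairs]\label{pbal}
Let $\kappa>1$. The pairs $(n,m)\in\Sigma(H)$ with
$|n|^{1/\kappa}\le|m|\le|n|^\kappa$ lie on finitely many plane curves. Under
{\rm(R)} these can be found effectively.
\end{proposition}

\begin{proof}
We use the spaces $W(\bd)$ with $M=1$. Fix $\eps\in(0,1/2)$, small in terms of
$\eta$. By compactness there is a finite set of vectors $\bd=(d_1,d_2)$, with
entries as large as we please, such that each of our pairs satisfies
\[
\Bigl|\frac{d_2\log|m|}{d_1\log|n|}-1\Bigr|\le\frac\eps4
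\]
for one of them. We take the entries to exceed $4c/\eps$ and the thresholds in
Lemmas~\ref{lfilt} and~\ref{laux}. Fix one such $\bd$; implied constants may now
depend on it. Put $Q=|n|^{d_1}$. After discarding finitely many pairs, $Q$ is
large and \eqref{esize} holds at $(n,m)$.

Under (R), let $\Phi$ be given by Lemma~\ref{laux}. Then $\Phi(n,m)$ is an
integer by \eqref{eint}, and it is $O(Q^{-\eta/2})$ by Lemma~\ref{lsize}. Hence
it is zero.

Under (S), let $\bx\in\Z^J$ be the vector of values of the functions
\eqref{ebasis} at $(n,m)$. The basis of Lemma~\ref{lfilt}(b) gives independent
linear forms $L_j$ over $E$ with $L_j(\bx)=\Phi_j(n,m)$. By Lemma~\ref{lsize},
\[
|\bx|\ll Q^3,\qquad
\prod_j|L_j(\bx)|\ll Q^{J(2(1+\eps)-(1-\eps)(2+2\eta))}\le Q^{-\eta J}.
\]
The Subspace Theorem, with $\delta=\eta J/4$, puts $\bx$ in one of finitely many
rational hyperplanes.

In both cases $\Phi(n,m)=0$ for some $\Phi$ in a finite list of non-zero
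integral functions. Then $(n,m)$ is a zero of the polynomial $P_\Phi$ of
Lemma~\ref{lnorm}.
\end{proof}

\begin{proposition}[Lopsided pairs]\label{plop}
There are $\kappa>1$ and $n_0$ such that $\Sigma(H)$ contains no pair with
$|n|\ge n_0$ and $|m|\ge|n|^\kappa$. Under {\rm(R)} both constants are
effective.
\end{proposition}

\begin{proof}
Fix $M$ as in Lemma~\ref{laux}. We choose a small $\eps>0$, then
$\omega\in(0,1/2]$ with
\begin{equation}\label{eomega}
8Mr^M\omega^{2^{1-2M}}\le\eps,
\end{equation}
then $\kappa=2/\omega$, and finally a number $n_1$ which is large in terms of
$\eps$ and $\omega$. Implied constants do not depend on these choices, or on the
pairs considered.

Suppose that $\Sigma(H)$ contains pairs with $|m|\ge|n|^\kappa$ and $|n|$
arbitrarily large. Then we can choose $M$ pairs
$(\xi_1,\xi_2),\ldots,(\xi_{2M-1},\xi_{2M})$ in $\Sigma(H)$ with
\[
|\xi_1|\ge n_1,\qquad|\xi_{h+1}|\ge|\xi_h|^\kappa\quad(h<2M).
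\]
We shall derive a contradiction. Under (R) we have $M=1$, so a single pair
suffices, and we may take $n_0=n_1$.

Let $Q$ be large in terms of all the preceding choices, including
$\xi=(\xi_1,\ldots,\xi_{2M})$. Put $d_h=\lceil\log Q/\log|\xi_h|\rceil$. All
$d_h$ are then large, and
\begin{equation}\label{edeg}
d_{h+1}\le\omega d_h,\qquad|\bd|\le2d_1\le\frac{4\log Q}{\log n_1}.
\end{equation}
Let $\Phi$ be given by Lemma~\ref{laux}. Since $n_1$ is large, \eqref{edeg}
implies $\|\Phi\|\le Q^\eps$. It also implies that \eqref{esize} holds on the
polydisc $|z_h-\xi_h|\le1$. On this polydisc we use the branches of $z_h^{1/e}$
extending the chosen values of $\xi_h^{1/e}$. All the $\gamma\Phi$ are
holomorphic there.

\medskip
\textit{A non-vanishing derivative.} Apply Roth's Lemma to $P_\Phi$, with $s=2M$
and $D_h=2r^Md_h$. These numbers bound the partial degrees, and
$D_h\log|\xi_h|\ge\log Q$. On the other hand, Lemma~\ref{lnorm} and \eqref{edeg}
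give
\[
h(P_\Phi)+8MD_1\ll\frac{\log Q}{\log n_1}.
\]
So the hypotheses hold, $n_1$ being large in terms of $\omega$. By
\eqref{eomega}, some derivative $\partial^{[\bi]}P_\Phi$ with
$\sum_hi_h/d_h\le\eps$ is non-zero at $\xi$. Now $P_\Phi$ is the product of
$\Phi$ and a holomorphic function. By the Leibniz rule, there is a multi-index
$\bi$ with
\[
\partial^{[\bi]}\Phi(\xi)\ne0,\qquad\sum_hi_h/d_h\le\eps .
\]

\textit{The lower bound.} Apply \eqref{eint} to each factor in \eqref{ebasis}.
It shows that $\partial^{[\bi]}\Phi(\xi)\prod_hg(\xi_h)^{i_h}$ is an integer,
and this integer is not zero. We have $|g(\xi_h)|\le|\xi_h|^{1+\deg g}$ and
$\prod_h|\xi_h|^{i_h}\le Q^{2\eps}$. Hence
\[
|\partial^{[\bi]}\Phi(\xi)|\ge Q^{-2(1+\deg g)\eps}.
\]

\textit{The upper bound.} Cauchy's inequality on the polydisc, together with
Lemma~\ref{lsize}, gives
\[
|\partial^{[\bi]}\Phi(\xi)|\ll Q^{\eps+2M(1+\eps)-(1-\eps)(2+\eta)M}
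=Q^{-\eta M+O(\eps)}.
\]
For small $\eps$ and large $Q$, the two bounds contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trunge}]
Proposition~\ref{plop} also holds with $n$ and $m$ interchanged. Hence, for
suitable $\kappa$ and $n_0$, every pair in $\Sigma(H)$ either is covered by
Proposition~\ref{pbal} or has $\min(|n|,|m|)<n_0$. Pairs of the second kind lie
on finitely many lines.
\end{proof}

\section{Proof of Theorem~\ref{tmain}}\label{smain}

Let $\Omega_0$ be the normal closure of $\Q(X)/\Q(t)$. Then $G$, $\bar G$, $e$
and $K_n$ have the same meaning as in the Introduction. If $(n,m)$ is a
coincidence with $|n|,|m|>R$, then $H=\Gamma_{n,m}$ has order $|G|$. Hence
\[
r=|\bar G|>\tfrac92e^2\ge\tfrac92\mu .
\]
There are finitely many possible $H$. By Theorem~\ref{trunge}, all coincidences
lie on finitely many plane curves.

Take an irreducible plane curve containing infinitely many coincidences. Let $L$
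be its function field, and let $p,q\in L$ be the coordinates. Each of them is
either non-constant or a generic integer. The fibers $t^{-1}(p)$ and $t^{-1}(q)$
generate Galois extensions $L_p$ and $L_q$ of $L$. Put $L^*=L_pL_q$.

All but finitely many coincidences $(n,m)$ on our curve define a rational place
of $L$ which is unramified in $L^*$, and whose residue fields in $L_p$, $L_q$
and $L^*$ are $K_n$, $K_m$ and $K_nK_m$. Let $B\subset\Gal(L^*/L)$ be a
decomposition group above this place. The three residue fields are equal and
have degree $|G|$. So $B$ has order $|G|$ and acts faithfully on both $L_p$ and
$L_q$. Consequently, over the fixed field $L'$ of $B$, each of the two fibers
generates $L^*$, which has degree $|G|$. Moreover, $(n,m)$ comes from a rational
place of $L'$.

There are finitely many possible $B$, and we may ignore those which occur only
finitely often. For each of the others, apply Siegel's Theorem to $p+aq\in L'$,
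where the integer $a\ne0$ is chosen so that no pole cancels. We find that
$L'=\Q(u)$, and that the poles of $p$ and $q$ together form a single Galois
orbit of at most two points.

Suppose that $p$ is constant. Then $L^*=K_p(u)$, so the fiber $t^{-1}(q)$ splits
over $\bar\Q(u)$. Thus $q$ factors through the geometric normal closure of $t$,
and has at least $|\bar G|/e>2$ poles. This is a contradiction. Likewise, $q$ is
not constant. Hence $(p,q)$ is an identity, and the theorem is proved.\qed

\bigskip

The same proof works, with (R) in place of (S), when $\Q(X)/\Q(t)$ is Galois of
degree at least $3$ and the poles of $t$ are simple and rational. Indeed, $D$ is
then trivial. The simplest cubic and quartic families are of this kind.

\subsection{Proof of Corollary~\ref{ccount}}

We first count the generic $n\in[1,N]$ for which there is a coincidence $(n,m)$
with $1\le m<n$. It suffices to consider those coming from one identity $(p,q)$.
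\begin{itemize}
\item If $\deg p\ge2$, then $n\in p(\Q)$. Theorem~\ref{thilb}, applied to $p$,
leaves $O(N^{1/2})$ such $n$.
\item If $\deg p=1$ and $\deg q\ge2$, then $m$ is a polynomial in $n$ of degree
at least $2$. So $|m|>n$ for large $n$.
\item If $\deg p=\deg q=1$, then $q=A(p)$ with $A$ affine. Comparing branch
points, we see that $A$ permutes the finite critical values of $t$. There are at
least two of them, since otherwise $\bar G$ would be cyclic of order $e$. Hence
$A$ has finite order, so $m=n$ or $m+n$ is constant.
\end{itemize}
The count is therefore $O(N^{1/2})$. By Theorem~\ref{thilb}, there are
$N+O(N^{1/2})$ generic $n\in[1,N]$ with pairwise distinct fields $K_n$. This
proves the first assertion. The second follows from the trivial upper bound
$\nu^N$ and the next lemma.

\begin{lemma}\label{lribet}
Let $G$ be $A_\nu$ or $S_\nu$, with $\nu\ge5$. If $n_1,\ldots,n_s$ are generic
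and the fields $K_{n_i}$ are distinct, then
$[\Q(P_{n_1},\ldots,P_{n_s}):\Q]=\nu^s$.
\end{lemma}

\begin{proof}
We may assume that $s\ge2$. Let $\mathcal G\subset G^s$ be the Galois group of
$K_{n_1}\cdots K_{n_s}$. The intersection of two of these fields is a proper
normal subfield of each, so it is fixed by $A_\nu$. Hence the commutator
subgroup of $\mathcal G$ is a subgroup of $A_\nu^s$ which maps onto every pair
of factors. By Ribet's lemma \cite[Lemma~3.3]{Ri}, a subgroup of a finite
product of finite perfect groups with this property is the whole product. So
$\mathcal G$ is transitive on the product of the $s$ fibers.
\end{proof}

\section{Proof of Theorem~\ref{tpoly}}\label{spoly}

Put $\delta=\deg\Delta=\rho\nu(\nu-1)$. Since $\rho\ge1/\nu$, we have
$\delta\ge\nu-1\ge6$.

\subsection{The Galois Groups}

At infinity, the roots of $F$ have the form $\alpha_iT^\rho$ plus lower terms.
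The $\alpha_i$ are distinct, because $\Delta$ has the largest possible degree.
This has two consequences. First, $e$ divides the denominator of $\rho$, so
$e\le\nu$. Second, $F$ is absolutely irreducible, since the resultant of two
complementary factors would be non-constant, and its square would divide
$\Delta$.

Let $X$ be the curve defined by $F=0$, with $t=T$. As $\Delta$ is separable, the
inertia groups at finite branch points are generated by transpositions. They
generate the transitive group $\bar G$. Hence $\bar G=G=S_\nu$, and \eqref{ehyp}
holds.

We claim that, with finitely many exceptions, $n$ is generic or $F(n,U)$ has a
rational root. Suppose that the Galois group of $F(n,U)$ lies in a conjugate of
a given maximal subgroup $B\subset S_\nu$ for infinitely many $n$. By Siegel's
Theorem, $\Omega_0^B$ has genus $0$ and $t$ has at most two poles on it. Hence
$[S_\nu:B]\le2e\le2\nu$. For $\nu\ge7$, the only maximal subgroups of such small
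index are $A_\nu$ and the point stabilizers \cite[Theorem~5.2B]{DM}. The fixed
field $\Q(t,\sqrt{\Delta(t)})$ of $A_\nu$ has positive genus. So $B$ fixes a
root, as claimed.

\subsection{The Identities}

The next proof adapts Castelnuovo's classical argument for bounding the genus of
a curve.

\begin{lemma}\label{lcast}
If $(p,q)$ is an identity, then $F(q,aU+b)=a^\nu F(p,U)$ for some
$a\in\Q(u)^\times$ and $b\in\Q(u)$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $d:=\deg p\ge\deg q$. The polynomials $F(p,U)$
and $F(q,U)$ have the same splitting field, with group $S_\nu$. All
automorphisms of $S_\nu$ are inner. So we can number their roots $\beta_i$ and
$\beta_i'$ in such a way that the Galois group permutes the $\nu$ points
$(\beta_i,\beta_i')$ of the plane.

If three of these points are collinear, then so are all of them, by triple
transitivity. Their line is defined over $\Q(u)$, and is neither horizontal nor
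vertical. Thus $\beta_i'=a\beta_i+b$, as wanted.

Assume now that no three are collinear. Then any $2j$ or fewer of the points can
be covered by $j$ lines which avoid any prescribed further point. Hence the
monomials in $\beta_1,\beta_1'$ of degree at most $j$ span a $\Q(u)$-subspace of
$\Q(u,\beta_1)$ of dimension at least $\min(2j+1,\nu)$. So this field has a
basis over $\Q(u)$ consisting of monomials of degrees at most
$0,1,1,2,2,\ldots$. These bounds add up to $\lfloor\nu^2/4\rfloor$.

Let $\Delta'\in\Q(u)^\times$ be the discriminant of this basis. It is regular
outside the common poles of $p$ and $q$. These poles are conjugate, so at each
of them the pole order of $q$ is at most that of $p$. The pole orders of
$\beta_i$ and $\beta_i'$ are therefore at most $\rho$ times that of $p$. Since
$\nu\ge7$, we obtain
\begin{equation}\label{eupper}
\deg\Delta'\le2\lfloor\nu^2/4\rfloor\rho d
=\frac{2\lfloor\nu^2/4\rfloor}{\nu(\nu-1)}\,\delta d\le\frac47\,\delta d .
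\end{equation}

On the other hand, $\Delta'/\Delta(p)$ is a square in $\Q(u)$. Hence $\Delta'$
vanishes at every simple zero of $\Delta(p)$. Counted with multiplicity,
$\Delta(p)$ has $\delta d$ zeros. A zero of multiplicity $j\ge2$ contributes
$j-1\ge j/2$ to the ramification of $p$. By the Riemann--Hurwitz formula, the
ramification of $p$ outside its poles is at most $(2d-2)-(d-2)=d$. So there are
at least $(\delta-2)d$ simple zeros. Together with \eqref{eupper} this gives
$\delta\le14/3$, a contradiction.
\end{proof}

\subsection{Completing the Proof}

Specialize $u$ in Lemma~\ref{lcast}. By Theorem~\ref{tmain}, all but finitely
many coincidences are pairs of similar integers. Let the exceptional set consist
of the integers in the remaining coincidences, together with the non-generic $n$
for which $F(n,U)$ has no rational root. Then $n_1,\ldots,n_s$ are generic, and
the fields $K_{n_i}$ are distinct. Lemma~\ref{lribet} completes the proof.\qed

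\begin{proof}[Proof of Corollary~\ref{cmorse}]
After division by its leading coefficient, $f(U)-T$ is non-degenerate, with
$\rho=1/\nu$. If $n$ and $m$ are similar, then
$f(aU+b)-m=a^\nu(f(U)-n)$. So the map $z\mapsto a^\nu(z-n)+m$ permutes the
finite critical values of $f$. It is thus the identity map or the reflection
about their mean. Hence $m=n$, or $m+n$ is a constant depending only on $f$. In
particular, distinct large positive integers are never similar.
\end{proof}

\section{Proof of Theorem~\ref{tell}}\label{sell}

We use the following case of the theorem of Bakker and Tsimerman
\cite[Theorem~2]{BT}. \textit{There exists $\ell_0$ such that, for every prime
$\ell>\ell_0$, two non-isotrivial elliptic curves over $\C(u)$ with isomorphic
$\ell$-torsion Galois modules are isogenous.}

Let $\ell>\max(\ell_0,11)$. Take $X=X_0(\ell)$, and let $t$ be the $j$-invariant.
Then $G=\PGL_2(\F_\ell)$, $\bar G=\PSL_2(\F_\ell)$ and $e=\ell$. Condition
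\eqref{ehyp} reads $\ell^2-1>9\ell$, and it holds. For $n\ne0,1728$, the field
$K_n$ is cut out by the projective representation on the $\ell$-torsion of any
elliptic curve over $\Q$ with invariant $n$.

Only finitely many integers are not generic. Otherwise, as in
Section~\ref{spoly}, some maximal subgroup $B\subset G$ of index at most $2\ell$
would occur infinitely often. By Dickson's classification, $B$ is
$\PSL_2(\F_\ell)$ or a Borel subgroup. In the first case $\Omega_0^B$ contains a
quadratic number field, so it has no rational places. In the second case it is
the function field of $X_0(\ell)$, on which $t$ has two rational poles. Both
cases are impossible.

The invariants $0$ and $1728$ belong to curves with complex multiplication,
whose projective image is smaller than $G$. So each pair in the theorem is
either a coincidence or one of finitely many pairs of non-generic integers. By
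Theorem~\ref{tmain}, it remains to show that $p=q$ for every identity $(p,q)$.

Choose elliptic curves over $\Q(u)$ with invariants $p$ and $q$. Their
projective representations map onto $G$ and have the same kernel. All
automorphisms of $G$ are inner, so these representations are conjugate. The
linear representations therefore differ by a character. Its square is trivial,
because both determinants are cyclotomic. After a quadratic twist, the theorem
of Bakker and Tsimerman shows that the curves are isogenous over $\C(u)$.

Thus $(p,q)$ satisfies the modular equation of some level $N\ge1$. This gives a
surjective morphism $\mathbb P^1\to X_0(N)$ over $\Q$, which maps the poles of
$p$ onto the cusps. The poles form a single Galois orbit, whereas $X_0(N)$ has
two distinct rational cusps when $N>1$. Hence $N=1$ and $p=q$.\qed

\end{document}
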